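\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\jb}{\langle\cdot\rangle}
\newcommand{\Cc}{C_{\mathrm c}^\infty}

\begin{document}

\title{A Short Proof of the Discreteness of Transmission Eigenvalues for Non-Compactly Supported Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Vesalainen proved that the positive Schr\"odinger and Helmholtz transmission eigenvalues of a positive potential $V\asymp\jb^{-\alpha}$, $\alpha>3$, are discrete and have finite multiplicities, provided that $H_0^2(\Omega)$ embeds compactly into $L^2(\Omega)$. We derive this directly from the Riesz--Schauder theory of compact operators, by giving different weights to the solution and to the test function. No decay estimate and no analytic perturbation theory is needed. The proof covers every $\alpha\geqslant0$ and all complex eigenvalues.
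\end{abstract}

\section{Introduction}

\subsection{Non-scattering energies and transmission eigenvalues}

An energy $\lambda$ is non-scattering for a potential $V$ if some incident wave $w\neq0$ produces a total wave $v$ for which $v-w$ has no far field. When $V$ is supported in a suitable bounded domain $\Omega$, the two waves then agree outside $\Omega$, and inside it they satisfy
\begin{equation}\label{system}
\left\{\!\!\begin{array}{l}
(-\Delta+qV-\lambda)\,v=0,\\
(-\Delta-\lambda)\,w=0,
\end{array}\right.
\end{equation}
with $v-w\in H_0^2(\Omega)$. Here and below, $q=1$ for the Schr\"odinger equation and $q=\lambda$ for the Helmholtz equation. The values of $\lambda$ at which this problem has non-trivial solutions are the transmission eigenvalues. Vesalainen \cite{V1} extended the problem to unbounded domains with a compact Sobolev embedding, and proved discreteness of the positive eigenvalues when $V\asymp\jb^{-\alpha}$ with $\alpha>3$.

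\subsection{The purpose and the idea of this work}

Our aim is a simpler proof of that theorem. The difference $u=v-w$ solves a fourth-order equation containing the unbounded coefficient $1/V$. The associated quadratic form requires $\jb^{\alpha/2}u\in H^2$, whereas $u$ is not even known to be square-integrable. In \cite{V1} the missing decay comes from a weighted estimate of scattering theory \cite[Theorem 14.3.7]{H}, which is the source of the restriction $\alpha>3$. The proof goes on to use a weighted elliptic inequality, Kato's theory of analytic families of sectorial forms, uniform bounds for their analytic eigenvalue branches, and the mini-max principle.

We use none of these steps. We leave $u$ in the space $\jb\,H_0^2(\Omega)$, where the definition puts it, and ask for all the decay from the test function instead. The equation then has the form ``identity plus compact'', and everything depends on invertibility at $\lambda=0$. Injectivity is not evident, since a solution need not decay enough to be tested against itself. But by the Fredholm alternative it suffices to treat the adjoint equation. Its solutions lie in the smaller space, so they \emph{can} be tested against themselves, and one integration by parts shows that they vanish.

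The whole proof is in Section~\ref{proof}. The machinery of \cite{V1} also yields existence results for the fourth-order equation, which we do not consider.

\subsection{Some words on earlier work}

The interior transmission problem goes back to Kirsch \cite{K} and to Colton and Monk \cite{CM}. For bounded domains, discreteness was proved by Colton, Kirsch and P\"aiv\"arinta \cite{CKP}, and through the fourth-order equation by Rynne and Sleeman \cite{RS}. It is now standard to view this equation as a quadratic pencil with compact lower-order terms, and either to apply analytic Fredholm theory or to linearize; see Hitrik, Krupchyk, Ola and P\"aiv\"arinta \cite{HKOP1,HKOP2} and the survey of Cakoni and Vogelius \cite[Section 2.2]{CV}. We follow that outline. Weighted spaces were used for potentials degenerating at the boundary in \cite{CKP} and by Serov and Sylvester \cite{SS}, among others.

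For unbounded domains, the closest works we know are \cite{V1} and its sequel \cite{V2}, which adapts the same method to exponentially decaying potentials. Conjugating by weights, and comparing kernels and cokernels along a scale of weighted spaces, are familiar in elliptic theory on non-compact spaces; see for instance Lockhart and McOwen \cite{LM} and Rabinovich and Roch \cite{RR}. What we add is the observation that unequal weights let the bounded-domain argument prove the theorem of \cite{V1}, with no prior knowledge of decay.

\subsection{On notation and tools}

We write $\langle x\rangle=(1+|x|^2)^{1/2}$. For positive functions, $A\asymp B$ means that $A/B$ and $B/A$ are bounded. The norm of $L^2(\Omega)$ is $\|\cdot\|$, and $\widetilde u$ is the extension of $u$ by zero to $\mathbb R^n$. The space $B^\ast$ consists of the $u\in L^2_{\mathrm{loc}}(\mathbb R^n)$ with $\sup_{R>1}R^{-1}\int_{|x|<R}|u|^2<\infty$, and $u\in B_2^\ast$ means that $\partial^\gamma u\in B^\ast$ for $|\gamma|\leqslant2$.

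We abbreviate $H=H_0^2(\Omega)$, the closure of $\Cc(\Omega)$ in the $H^2$-norm. By Leibniz's rule, multiplication by $\jb^r$ maps $H$ into itself when $r\leqslant0$.

We shall use two textbook facts about a compact operator $K$ on a Hilbert space \cite[Theorems 6.6 and 6.8]{B}.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(F1)] The kernels of $I+K$ and $I+K^\ast$ have the same finite dimension. If it is zero, then $I+K$ has a bounded inverse.
\item[(F2)] For each $\delta>0$, the operator $K$ has only finitely many eigenvalues of modulus at least $\delta$.
\end{itemize}

\section{The main theorems}

Throughout, $n\geqslant1$, and $\Omega\subseteq\mathbb R^n$ is a non-empty open set such that the inclusion $J\colon H\longrightarrow L^2(\Omega)$ is compact. The potential $V$ is a positive measurable function on $\Omega$ with $V\asymp\jb^{-\alpha}$ for some $\alpha\geqslant0$.

By a \emph{transmission pair} at $\lambda\in\mathbb C$ we mean a solution $v,w\in H^2_{\mathrm{loc}}(\Omega)$ of (\ref{system}) whose difference $u=v-w$ satisfies
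\begin{equation}\label{growth}
\widetilde u\in B_2^\ast
\end{equation}
and has zero Cauchy data on $\partial\Omega$, in the sense that
\begin{equation}\label{boundary}
\chi u\in H\quad\text{for all }\chi\in\Cc(\mathbb R^n).
\end{equation}
If the space of such pairs is non-zero, then $\lambda$ is a \emph{transmission eigenvalue}, and the dimension of the space is its \emph{multiplicity}. In the Helmholtz case $\lambda=0$ is not counted. In \cite{V1}, both $\widetilde v$ and $\widetilde w$ are also required to lie in $B^\ast\setminus0$; dropping this only strengthens the results.

\begin{theorem}\label{schrodinger}
Every bounded subset of $\mathbb C$ contains only finitely many Schr\"odinger transmission eigenvalues, and their multiplicities are finite.
\end{theorem}

\begin{theorem}\label{helmholtz}
Every bounded subset of $\mathbb C$ contains only finitely many Helmholtz transmission eigenvalues, and their multiplicities are finite.
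\end{theorem}

Theorems 1 and 2 of \cite{V1} are the case $\alpha>3$, $\lambda>0$. One point in this comparison needs care. Let
\[\widetilde H=\bigl\{f\in L^2(\Omega)\bigm|\widetilde f\in H^2(\mathbb R^n)\bigr\}\supseteq H.\]
The spaces $\widetilde H$ and $H$ are tacitly identified in \cite{V1}, and so (\ref{boundary}) is not written separately there. When $\widetilde H=H$, for example under the segment condition \cite[Theorem 5.29]{AF}, condition (\ref{boundary}) does follow from (\ref{growth}). For every other $\Omega$, such as $\left]-1,0\right[\cup\left]0,1\right[$, discreteness is false without it:

\begin{theorem}\label{necessity}
Suppose that $\widetilde H\neq H$. Then, for either equation and for all but countably many $\lambda>0$, the system (\ref{system}) has a solution $v,w\in H^2_{\mathrm{loc}}(\Omega)\cap L^2(\Omega)$ with $v\neq0$, $w\neq0$ and $v-w\in\widetilde H$.
\end{theorem}

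Thus no generality is lost by making (\ref{boundary}) explicit. Theorem~\ref{necessity} is proved in Section~\ref{remarks} and plays no part in the proof of the other two.

\section{Proof of Theorems \ref{schrodinger} and \ref{helmholtz}}\label{proof}

\subsection{The fourth-order equation}

Whenever the integral converges, put
\[Q_\lambda(\varphi,u)=\int_\Omega\frac1V\,(\Delta+\lambda-qV)\,\overline\varphi\cdot(\Delta+\lambda)\,u.\]

\begin{lemma}\label{reduction}
Let $q\neq0$. A transmission pair at $\lambda$ is determined by $u=v-w$. Moreover, $\jb^{-1}u\in H$, and $Q_\lambda(\varphi,u)=0$ for all $\varphi\in\Cc(\Omega)$.
\end{lemma}

\begin{proof}
Subtracting the equations (\ref{system}) gives $(\Delta+\lambda)\,u=qVv$. Hence $u$ determines $v$ and $w$, and
\[Q_\lambda(\varphi,u)=q\int_\Omega v\,(\Delta+\lambda-qV)\,\overline\varphi=0\]
by the equation for $v$.

If $h\in B^\ast$, then the shell $2^j\leqslant|x|<2^{j+1}$ contributes $O(2^{-j})$ to $\int\jb^{-2}|h|^2$, so $\jb^{-1}h\in L^2$. Thus (\ref{growth}) gives $f=\jb^{-1}u\in H^2(\Omega)$. Choose $\chi\in\Cc(\mathbb R^n)$ equal to $1$ near the origin. The functions $\chi(\cdot/R)\,f$ lie in $H$ by (\ref{boundary}) and tend to $f$ in $H^2(\Omega)$ as $R\longrightarrow\infty$. Therefore $f\in H$.
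\end{proof}

\subsection{$Q_\lambda$ is the identity plus a compact operator}

Let $m=\jb^{-\alpha}/V$, so that $m\asymp1$. We give $H$ the inner product
\[[g,f]=\int_\Omega\bigl(m\,\Delta\overline g\,\Delta f+\overline g\,f\bigr),\]
whose norm is equivalent to the $H^2$-norm by Plancherel's theorem. Fix real numbers $s$ and $t$ with
\[s+t=-\alpha.\]
Theorems \ref{schrodinger} and \ref{helmholtz} need only $s=1$, $t=-\alpha-1$.

\begin{lemma}\label{pencil}
There are compact operators $K_0$, $K_1$, $K_2$ on $H$ such that $T_\lambda=I+K_0+\lambda K_1+\lambda^2K_2$ satisfies
\[Q_\lambda\bigl(\jb^tg,\jb^sf\bigr)=[g,T_\lambda f]\qquad(f,g\in H,\ \lambda\in\mathbb C).\]
\end{lemma}

\begin{proof}
Since $J$ is compact and $\|\nabla f\|^2\leqslant\|f\|\,\|\Delta f\|$ for $f\in H$, each first derivative is a compact operator $H\longrightarrow L^2(\Omega)$. For $r\in\mathbb R$, the operator
\[\Delta_rf=\jb^{-r}\Delta\bigl(\jb^rf\bigr)=\Delta f+2\,\frac{\nabla\jb^r}{\jb^r}\cdot\nabla f+\frac{\Delta\jb^r}{\jb^r}\,f\]
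has bounded coefficients, so $\Delta_r-\Delta\colon H\longrightarrow L^2(\Omega)$ is compact. As $\jb^{s+t}/V=m$, the required identity holds with
\[T_\lambda=\bigl(\Delta_t^\ast+\lambda J^\ast-qJ^\ast V\bigr)\,m\,\bigl(\Delta_s+\lambda J\bigr),\]
where the stars denote adjoints of bounded operators $H\longrightarrow L^2(\Omega)$. This is a quadratic polynomial in $\lambda$. Write $\Delta_r=\Delta+(\Delta_r-\Delta)$ and multiply out. Every term has a compact factor except $\Delta^\ast m\Delta$, and this equals $I-J^\ast J$ by the choice of the inner product.
\end{proof}

\subsection{Invertibility at $\lambda=0$}

\begin{lemma}\label{invertible}
The operator $T_0$ has a bounded inverse.
\end{lemma}

\begin{proof}
Suppose that $t\leqslant s$, so that $t\leqslant0$, and let $T_0^\ast g=0$. Both $\varphi=\jb^tg$ and $f=\jb^{t-s}g$ belong to $H$, and $\jb^sf=\varphi$. Hence
\[0=[g,T_0f]=Q_0(\varphi,\varphi)=\int_\Omega\frac{|\Delta\varphi|^2}V+q\int_\Omega|\nabla\varphi|^2.\]
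At $\lambda=0$ the number $q$ is $1$ or $0$, so $\Delta\varphi=0$. Since $\varphi\in H$, its zero extension is a harmonic function in $L^2(\mathbb R^n)$, and the Fourier transform shows that it vanishes. Thus $g=0$, and (F1) applies.

If $s<t$, start instead from $T_0f=0$ and take $\varphi=\jb^sf$ and $g=\jb^{s-t}f$. The same computation gives $f=0$, and (F1) applies again.
\end{proof}

\subsection{The end of the proof}\label{end}

By Lemmas \ref{pencil} and \ref{invertible}, $T_0^{-1}T_\lambda=I-\lambda A-\lambda^2B$ with $A$ and $B$ compact. On $H\oplus H$ let
\[C=\begin{pmatrix}A&B\\I&0\end{pmatrix},\qquad\text{so that}\qquad
C^2=\begin{pmatrix}A^2+B&AB\\A&B\end{pmatrix}\]
is compact. If $T_\lambda f=0$ with $f\neq0$, then $\lambda\neq0$ and $C(f,\lambda f)=\lambda^{-1}(f,\lambda f)$, so $\lambda^{-2}$ is an eigenvalue of $C^2$. By (F2), a bounded set contains only finitely many $\lambda$ with $\ker T_\lambda\neq0$. By (F1), these kernels are finite dimensional.

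Now take $s=1$ and $t=-\alpha-1$. By Lemmas \ref{reduction} and \ref{pencil} and the density of $\Cc(\Omega)$ in $H$, the linear map $(v,w)\longmapsto\jb^{-1}(v-w)$ sends the transmission pairs at $\lambda$ injectively into $\ker T_\lambda$. This proves Theorems \ref{schrodinger} and \ref{helmholtz}.\qed

\section{Some remarks on the boundary condition and on decay}\label{remarks}

\subsection{Proof of Theorem \ref{necessity}}

Take $s=-\alpha$ and $t=0$, and pick $f_0\in\widetilde H\setminus H$. By Section~\ref{end} and (F1), $T_\lambda$ is invertible for all but countably many $\lambda>0$; fix such a value. The conjugate-linear functional $g\longmapsto Q_\lambda(g,\jb^{-\alpha}f_0)$ is bounded on $H$, so it equals $[g,h]$ for some $h\in H$. Set
\[f=f_0-T_\lambda^{-1}h,\qquad u=\jb^{-\alpha}f.\]
Then $u\in\widetilde H\setminus0$, and $Q_\lambda(g,u)=0$ for all $g\in H$. The functions
\begin{equation}\label{recover}
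v=\frac{(\Delta+\lambda)\,u}{qV}=\frac mq\,(\Delta_{-\alpha}+\lambda)\,f,\qquad w=v-u
\end{equation}
lie in $L^2(\Omega)$. The vanishing of $Q_\lambda(\cdot,u)$ is the first equation of (\ref{system}) in the sense of distributions, and the second follows from $(\Delta+\lambda)\,w=qVv-qVv=0$. Interior regularity for $\Delta$ gives $v,w\in H^2_{\mathrm{loc}}(\Omega)$.

It remains to see that $v$ and $w$ are both non-zero. The gradient of a Sobolev function vanishes almost everywhere on the zero set of the function. Applying this twice shows that $\Delta\widetilde u=0$ almost everywhere outside $\Omega$. So $v=0$ would give $(\Delta+\lambda)\,\widetilde u=0$ in $\mathbb R^n$, which the Fourier transform rules out. Similarly, $w=0$ gives $(-\Delta+q\widetilde V-\lambda)\,\widetilde u=0$ in $\mathbb R^n$. By Green's formula, non-zero $H^2(\mathbb R^n)$-solutions of this equation for different $\lambda>0$ are orthogonal in $L^2$ in the Schr\"odinger case, and have non-zero orthogonal gradients in the Helmholtz case. As $L^2$ is separable, $w=0$ can occur for only countably many $\lambda$.\qed

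\subsection{Decay as a consequence}

The decay of $v-w$, with which the proof in \cite{V1} begins, can be read off from Lemma~\ref{pencil}. Fix $\lambda$ with $q\neq0$. Let $N_s$ be the space of those $u\in\jb^sH$ for which $Q_\lambda(\cdot,u)$ vanishes on $\Cc(\Omega)$, and $N'_t$ the space of those $\varphi\in\jb^tH$ for which $Q_\lambda(\varphi,\cdot)$ vanishes on $\Cc(\Omega)$. By Lemma~\ref{pencil} and (F1),
\[\dim N_s=\dim N'_{-\alpha-s}<\infty\qquad(s\in\mathbb R).\]
As $s$ increases, the space on the left can only grow and the one on the right can only shrink. Hence $N_s$ does not depend on $s$.

In particular, every transmission pair satisfies $\jb^k(v-w)\in H$ for all $k$. Also, each solution $u\in N_{-\alpha/2}$ of the fourth-order equation lies in $N_{-\alpha}$, so (\ref{recover}) turns it into a transmission pair with $v,w\in L^2(\Omega)$. This supplies the control at infinity which was missing in \cite{V1} for the passage from the fourth-order equation back to the system.

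\end{document}
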